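\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}_p}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\uH}{\underline{H}}
\newcommand{\sh}{\mathsf{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{Determinants of Random Block Hankel Matrices\\ in Several Variables}
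\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K\subset\R^d$ be a finite union of convex bodies, and let the moments up to order $n$ of a $p\times p$ matrix measure on $K$ be drawn uniformly from the moment space. For all fixed $d$ and $p$ we prove a law of large numbers for the process of log-determinants of the associated block Hankel matrices. The limit is universal: it is an integral over $K$ whose integrand is determined by Bernstein's inequality at each point. We also obtain the limiting spectral distribution of these matrices, a unique microscopic limit of the representing measures, and an asymptotic Karlin--Shapley formula for the volume of the moment space. Canonical moments, on which the theory for an interval rests, are not available here. They are replaced by an entropy comparison with independent trigonometric moment problems and by a coupling theorem for log-concave vectors.
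\end{abstract}

\section{Introduction}

A $p\times p$ matrix measure $\mu$ on a compact set $K\subset\R^d$ is a countably additive set function whose values are real nonnegative definite matrices. Its moments $M_\alpha=\int_Kx^\alpha\,d\mu(x)$, $\alpha\in\mathbb N_0^d$, define the moment space
\[
\cM_n^p(K)=\big\{(M_\alpha)_{1\le|\alpha|\le n}\ \big|\ \mu(K)=I_p\big\}
\]
and the block Hankel matrices
\[
\uH_{2k}(M)=(M_{\alpha+\beta})_{|\alpha|,|\beta|\le k},
\]
which have $pD_k$ rows, where $D_k=\binom{k+d}{d}$.

For $K=[0,1]$ the typical element of the moment space is well understood. \cite{KS} computed the volume of $\cM_n^1([0,1])$, and \cite{CKS} showed that the first coordinates of a uniformly distributed point are asymptotically normal around the moments of the arcsine law. Large deviations, matrix measures and more general distributions were treated later [see \cite{GL}, \cite{DN} and \cite{DTV}]. Hankel determinants of order proportional to $n$ are more delicate, because they depend on the measure at the scale $1/n$. \cite{DT} proved that for $p=1$ the logarithm of $\det\uH_{2\lfloor nt/2\rfloor}$, centered at its arcsine value and divided by $n/2$, converges to
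\begin{equation}\label{onedim}
-\tfrac12\big(t+(1-t)\log(1-t)\big),
\end{equation}
and they determined its fluctuations. \cite{TD} studied the corresponding process for matrix measures of growing size.

All of these results use canonical moments, which are independent under the uniform distribution and factorize the Hankel determinant [see \cite{DS} for the matrix case]. No such coordinates are known for $d\ge2$, where the moment space is in general not even described by the positivity of Hankel matrices.

In this paper we determine the first order behaviour of random Hankel determinants in every dimension. Let $K$ be a finite union of convex bodies (compact convex sets with nonempty interior). For $x\in\Int K$ define
\begin{equation}\label{Bx}
B_x=\overline{\operatorname{conv}}\Big\{\frac{\nabla P(x)}{m}\ \Big|\ m\ge1,\ \deg P\le m,\ \sup_K|P|\le1\Big\},\qquad
\rho(x)=\frac{d!\,\vol B_x}{(2\pi)^d}.
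\end{equation}
Then $\rho$ is a probability density, which is the arcsine density for $K=[0,1]$. Let $\uH^0_{2k}$ be the Hankel matrix of $\rho(x)I_p\,dx$, let $M$ be uniformly distributed on $\cM^p_n(K)$, and put
\begin{equation}\label{proc}
H_n(t)=\log\det\uH_{2\lfloor nt/2\rfloor}(M)-\log\det\uH^0_{2\lfloor nt/2\rfloor},\qquad t\in[0,1].
\end{equation}
Our main result, Theorem~\ref{lln}, states that
\[
\frac{H_n(t)}{pD_{\lfloor n/2\rfloor}}\ \longrightarrow\ t^d\int_KL_p(B_x,t)\,\rho(x)\,dx
\]
uniformly in $t$, in probability. The function $L_p(B,t)$ is finite and strictly negative for $t>0$. It does not depend on $K$ and is invariant under linear transformations of $B$. For example, the ball and the simplex have the same limit in every dimension.

Section~\ref{sec2} introduces the setting. In Section~\ref{sec3} we derive exact distributional identities which take the place of the independence of canonical moments. In Section~\ref{sec4} we show that the representing measures converge at the scale $1/n$ to a stationary random measure depending only on $B_x$. Section~\ref{sec5} treats the spectrum and the determinant of the Hankel matrices, and Section~\ref{sec6} the volume of $\cM^p_n(K)$. The Appendix contains the proofs of the coupling theorem and of the required facts about polynomials.

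\section{Moment spaces of matrix measures in several variables}\label{sec2}

Throughout, $d$ and $p$ are fixed and $e_1=(p+1)/2$. The space $\Sp$ of symmetric $p\times p$ matrices carries the Frobenius norm $|\cdot|$ and the corresponding Lebesgue measure. The \emph{spectrum} of a function is the support of its Fourier transform. A \emph{symmetric body} is a convex body $B=-B$ in $\R^d$. We write $|S|$ for the volume of $S\subset\R^d$ and put
\[
\varkappa(B)=(2\pi)^{-d}|B|,\qquad \sh_zf=f(\cdot-z),\qquad q(y)=(1+|y|)^{-d-1}.
\]
The positive constants $c,C$ may change from line to line.

We magnify space by the factor $n$ and treat two models together. Each consists of a set $\Omega$, bodies $B_x$ ($x\in\Int\Omega$), and spaces $\cP_{n,\tau}\subset L^2(n\Omega)$, $0<\tau\le1$, of real functions.
\begin{itemize}
\item[(P)] $\Omega=K$, the body $B_x$ is given by \eqref{Bx}, and $\cP_{n,\tau}$ consists of the polynomials of degree at most $\tau n$.
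\item[(T)] $\Omega$ is a parallelepiped, $B_x=B$ is a fixed symmetric body, and $\cP_{n,\tau}$ consists of the trigonometric polynomials with period cell $n\Omega$ and frequencies in $B$.
\end{itemize}
Put $\cP_n=\cP_{n,1}$. The next theorem says that the two models look alike locally and that the boundary of $K$ carries few degrees of freedom. It is proved in Appendix~\ref{appB}.

\begin{thm}\label{poly}
Both models have the following properties.
\begin{itemize}
\item[{\bf(A1)}] The $B_x$ are symmetric bodies which contain a fixed ball and depend continuously on $x$. The function $\varkappa(B_x)$ lies in $L^{1+c}(\Omega)$, and $n^{-d}\dim\cP_{n,\tau}\to\tau^d\int_\Omega\varkappa(B_x)\,dx$.
\item[{\bf(A2)}] Let $S\subset\Int\Omega$ be compact and let $f$ be a real Schwartz function with spectrum in $\Int\tau B_x$ for all $x\in S$. Then
\[
\sup_{z\in nS}\ \inf_{P\in\cP_{n,\tau}}\ \sup_{y\in n\Omega}\frac{|P(y)-f(y-z)|}{q(y-z)}\longrightarrow0 .
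\]
\item[{\bf(A3)}] For all $n$ and $\delta\in(0,1)$ there is a subspace $U\subset\cP_n$ of codimension at most $C\delta n^d$ on which $\sup_{n\Omega}|P|\le C\delta^{-C}\|P\|_{L^2(n\Omega)}$.
\item[{\bf(A4)}] There are at most $Cn^d$ points $y_i\in n\Omega$ such that $\sup_{n\Omega}|P|\le2\max_i|P(y_i)|$ for all $P\in\cP_n$.
\end{itemize}
\end{thm}

\begin{rem}\label{examples}
For centrally symmetric convex $K$, the convergence of polynomial spaces to Paley--Wiener spaces was proved by \cite{Huang} [see \cite{KL13} for earlier cases]. The proof of (A1) shows that $\rho$ is the limit of the normalized Christoffel--Darboux kernel on the diagonal. It is therefore the density of the equilibrium measure of $K$ [see \cite{BBW}, and \cite{BLMR} for a formula like \eqref{Bx} for convex $K$]. We do not use this identification.

For the unit ball and the standard simplex, $B_x$ is an ellipsoid. To see this, lift these sets to the $d$-dimensional sphere by $x\mapsto(x,\sqrt{1-|x|^2})$ and $x\mapsto(\sqrt{x_0},\dots,\sqrt{x_d})$ respectively, where $x_0=1-x_1-\dots-x_d$. Bernstein's inequality on great circles puts $B_x$ inside an ellipsoid of volume $v_d(1-|x|^2)^{-1/2}$, respectively $v_d(x_0\cdots x_d)^{-1/2}$, where $v_d$ is the volume of the unit ball. Both functions integrate to $(2\pi)^d/d!$, so (A1) forces equality.
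\end{rem}

Let $V=\cP_n\otimes\Sp$ with the inner product $\langle F,G\rangle=\int_{n\Omega}\tr(FG)\,dy$, and let $N=\dim V$. For a matrix measure $\mu$ on $n\Omega$ write $\mu(F)=\int\tr(F\,d\mu)$. Thus $\mu(I)$, with $I=I_p$, is the total mass. The moments of $\mu$ are encoded in the element $[\mu]\in V$ defined by $\langle[\mu],F\rangle=\mu(F)$, $F\in V$. The \emph{moment cone} $\cC$ is the set of all $[\mu]$. It is closed, it is dual to the cone of pointwise nonnegative definite $F\in V$, and it is generated by the points $[uu^t\delta_y]$ with $y\in n\Omega$ and $|u|=1$.

Hankel matrices correspond to the symmetric operators $T_\tau(\mu)$ on $\cP_{n,\tau}\otimes\R^p$ defined by
\[
\langle T_\tau(\mu)f,f\rangle=\mu(ff^t).
\]
For $\tau\le1/2$ this operator depends only on $[\mu]$.

\begin{lemma}\label{small}
\begin{itemize}
\item[(a)] If $\mu(I)\le An^d$, then the $j$-th largest eigenvalue of $T_\tau(\mu)$ is at most $(Cn^d/j)^C$, where $C$ may depend on $A$.
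\item[(b)] Let $E\subset V$ be a subspace of dimension $k\ge1$, let $\cB_E=\{G\in E\mid\sup_{n\Omega}|G|\le1\}$, and let $\cB_E^\circ$ be its polar in $E$. Then $1/\vol\cB_E$ and $k!\vol\cB_E^\circ$ are at most $(Cn^d/k)^{Ck}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By interlacing we may assume $\tau=1$. Apply (A3) with $\delta=cj/n^d$, so that $U\otimes\R^p$ has codimension at most $j/2$. The compression of $T_1(\mu)$ to this space has trace at most $C\delta^{-C}\mu(I)$. By interlacing, the $j$-th eigenvalue of $T_1(\mu)$ is at most $2/j$ times this trace.

(b) Let $R$ evaluate $G\in E$ at the points of (A4). Part (a), applied to $\sum_iI\delta_{y_i}$, bounds the $j$-th eigenvalue of $R^*R$ by $(Cn^d/j)^C$. Hence $\det R^*R\le(Cn^d/k)^{Ck}$. Every central section of the cube $[-\frac12,\frac12]^m$ has volume at least one [see \cite{Vaaler}]. By (A4), the preimage of this cube under $R$ lies in $C\cB_E$. Therefore $\vol\cB_E\ge C^{-k}(\det R^*R)^{-1/2}$. Finally, the Blaschke--Santal\'o inequality gives $k!\vol\cB_E\vol\cB_E^\circ\le(2\pi)^k$.
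\end{proof}

\section{The distribution of random moment sequences}\label{sec3}

It is convenient to randomize the total mass. Let $\Pi$ be the distribution on $\cC$ with density
\[
Z^{-1}e^{-\langle X,I\rangle},\qquad Z=\int_\cC e^{-\langle X,I\rangle}\,dX .
\]
If $X\sim\Pi$, then $X$ and all its linear images are log-concave. The mass $\langle X,I\rangle$ has a Gamma distribution with shape $N$, and the differential entropy of $X$ is
\begin{equation}\label{entropy}
h(X)=N+\log Z .
\end{equation}

\begin{lemma}\label{wishart}
In model (P), let $M$ be uniformly distributed on $\cM_n^p(K)$ with a representing measure $\mu$. Let $G>0$ be an independent Wishart matrix with density proportional to $(\det G)^{e_1(D_n-1)}e^{-\tr G}$, and let $\tilde\mu$ be the image of $G^{1/2}\mu G^{1/2}$ under $x\mapsto nx$. Then $[\tilde\mu]\sim\Pi$ and $G/(e_1D_n)\to I$ in probability. If $\uH^{\rm Leb}_{2n}$ is the Hankel matrix of $I\,dx$ on $K$, then
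\begin{equation}\label{volZ}
\log\vol\cM_n^p(K)=\log Z+\tfrac{e_1}2\log\det\big(n^d\uH_{2n}^{\rm Leb}\big)-N\log(e_1D_n)+N+O(\log n).
\end{equation}
\end{lemma}

\begin{proof}
The linear map from $[\tilde\mu]$ to the moments $(M'_\alpha)_{|\alpha|\le n}$ of $G^{1/2}\mu G^{1/2}$ has Jacobian $\det(n^d\uH^{\rm Leb}_{2n})^{e_1/2}$. The substitution $M_0'=G$, $M'_\alpha=G^{1/2}M_\alpha G^{1/2}$ has Jacobian $(\det G)^{e_1(D_n-1)}$. This proves the first claim, and the second is the law of large numbers for Wishart matrices. The integral over $G$ is a constant multiple of $\prod_{i=0}^{p-1}\Gamma(e_1D_n-i/2)$. As $N=pe_1D_n$, Stirling's formula gives \eqref{volZ}.
\end{proof}

The next result is our source of independence. Its second part uses the log-convexity of the volume of a convex hull under rescaling of the generating points [compare the dual logarithmic Brunn--Minkowski inequality of \cite{Sar}].

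\begin{thm}[Exponential weights]\label{weights}
\begin{itemize}
\item[(a)] There are random points $y_a\in n\Omega$ and unit vectors $u_a\in\R^p$ such that, with i.i.d.\ standard exponential variables $w_a$ independent of them,
\[
\Big[\sum_{a=1}^Nw_au_au_a^t\,\delta_{y_a}\Big]\sim\Pi .
\]
In model (T), the law of $(y_a,u_a)_a$ can be chosen invariant under translations of the torus and orthogonal transformations of $\R^p$.
\item[(b)] In model (T), every positive continuous function $\chi$ on the torus satisfies
\[
N!\,\vol\{[\chi\mu]\mid\mu(I)\le1\}\ \ge\ Z\exp\Big(\frac{N}{|n\Omega|}\int_{n\Omega}\log\chi\Big).
\]
\end{itemize}
\end{thm}

\begin{proof}
Take finite sets of generators $[uu^t\delta_y]$ which increase to a dense set of generators. The cones $\cC_m$ spanned by them exhaust $\Int\cC$. Subdivide $\cC_m$ into simplicial cones spanned by generators, with disjoint interiors. Every generator $v$ satisfies $\langle v,I\rangle=1$. Hence, conditionally on a simplicial cone with generators $v_1,\dots,v_N$, the vector $X$ is distributed as $\sum_aw_av_a$. This proves (a) for $\Pi(\cdot\mid\cC_m)$. We let $m\to\infty$ along a subsequence for which the law of $(y_a,u_a)_a$ converges, which exists by compactness. Translations and orthogonal conjugations act isometrically on $V$ and preserve $\Pi$, so we may average over them.

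For (b), let $v_a=[u_au_a^t\delta_{y_a}]$. The simplices with vertices $0,\chi(y_1)v_1,\dots,\chi(y_N)v_N$ have disjoint interiors and lie in the set under consideration. The same holds for every translate of the subdivision. For each $z$ the left hand side is therefore at least
\[
\sum|\det(v_1,\dots,v_N)|\prod_a\chi(y_a+z),
\]
where the sum runs over the simplicial cones. Average over $z$, apply Jensen's inequality, and note that $\sum|\det(v_1,\dots,v_N)|=Z\,\Pi(\cC_m)\to Z$.
\end{proof}

\begin{thm}[Small eigenvalues]\label{negative}
Let $[\mu]\sim\Pi$ and $\tau\le1/2$. Then
\[
\E\tr T_\tau(\mu)^{-1/2}\le p\,\big(\pi\,|n\Omega|\,\dim\cP_{n,\tau}\big)^{1/2}.
\]
\end{thm}

\begin{proof}
Write $X=[\mu]$ and $T=T_\tau(\mu)$. For $v\in\cC$ we have $v+\cC\subset\cC$, and hence $\pr(X-v\in\cC)=e^{-\langle v,I\rangle}$. For $|u|=1$ define $k=k_{y,u}\in\cP_{n,\tau}\otimes\R^p$ by $\langle k,f\rangle=u^tf(y)$. If $X-s[uu^t\delta_y]\in\cC$, then $T\ge s\,k\otimes k$, that is, $\langle T^{-1}k,k\rangle\le1/s$. The latter event thus has probability at least $e^{-s}$, and
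\[
\E\langle T^{-1/2}k,k\rangle\le\|k\|\,\E\langle T^{-1}k,k\rangle^{1/2}\le\sqrt\pi\,\|k\| .
\]
Every operator $A$ satisfies $\tr A=\sum_u\int_{n\Omega}\langle Ak_{y,u},k_{y,u}\rangle\,dy$, where $u$ runs through the standard basis of $\R^p$. Apply this to $T^{-1/2}$ and to the identity, and use the Cauchy--Schwarz inequality.
\end{proof}

\section{Local limits of random moment sequences}\label{sec4}

We cut $n\Omega$ into cubes of a large integer side length $\ell$ and compare $\Pi$ with a product of trigonometric models, one for each cube. Decompositions of this kind are familiar from Coulomb gases [see \cite{LS}]. The objects of model (T) with $\Omega=[0,1]^d$, body $B$ and $n=\ell$ are denoted by $\cT_\ell(B)$ (in place of $\cP_n$), $\cC_\ell(B)$, $Z_\ell(B)$ and $\Pi_\ell(B)$.

Let $0<\eps<1/4$. An \emph{$\eps$-partition} consists of finitely many disjoint closed cubes $S_b\subset\Int\Omega$ and symmetric bodies $B'_b$ such that
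\[
(1-\eps)B_x\subset B_b'\subset\Int B_x\quad(x\in S_b),\qquad
\sum_b\int_{S_b}\varkappa(B_x)\,dx\ge(1-\eps)\int_\Omega\varkappa(B_x)\,dx .
\]
Such partitions exist by (A1). When $\ell$ is present, $o(\cdot)$ refers to the limit $n\to\infty$ followed by $\ell\to\infty$, for a fixed partition. The constants $c,C$ do not depend on the partition, and $\omega(\eps)$ stands for $C\eps\log(1/\eps)$.

Given $\tau$, choose a radial Schwartz function $g\ge0$ with $\int g=1$ and $\tau B'_b+\operatorname{supp}\hat g\subset\Int\tau B_x$ for all $b$ and $x\in S_b$. Put $Q=[0,\ell]^d$ and $\chi=g*1_Q$. Then $\sum_{k\in\Z^d}\sh_{\ell k}\chi=1$. The restriction of $\chi$ to $Q$ is continuous on the torus, is at least $2^{-d-1}$ for large $\ell$, and has mean $1-o(1)$. Let $\chi_0$ equal $\chi$ on the open cube of side $\ell+\sqrt\ell$ concentric with $Q$, and zero elsewhere.

Fix any translate of the lattice $(\ell+\sqrt\ell)\Z^d$. Let $z_j$ be those of its points for which the \emph{cell} $z_j+Q$ lies in $nS_b$ for some $b=b(j)$. The functions $\sh_{z_j}\chi_0$ live on disjoint sets.

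\begin{lemma}\label{embed}
Let $\mathbb V=\R^p$ or $\mathbb V=\Sp$, and let $W_j=\cT_\ell(\tau B'_{b(j)})\otimes\mathbb V$. There are linear maps $J_j:W_j\to\cP_{n,\tau}\otimes\mathbb V$ with
\begin{equation}\label{J}
|J_jF(y)-(\chi_0F)(y-z_j)|\le\theta\,\|F\|\,q(y-z_j),\qquad y\in n\Omega,
\end{equation}
where $\ell^r\theta=o(1)$ for every $r$. For $\mathbb V=\Sp$ they can be chosen such that $F\ge0$ implies $J_jF\ge0$. Let $J=\sum_jJ_j$ act on $\bigoplus_jW_j$. Then the eigenvalues of $J^*J$ lie in $[c,1+o(1)]$ and have mean $1-o(1)$. The range of $J$ has codimension at most $((d+1)\eps+o(1))\dim(\cP_{n,\tau}\otimes\mathbb V)$.
\end{lemma}

\begin{proof}
Apply (A2) to the entries of $\chi F$, with $F$ in a basis of $W_j$. This gives linear maps with $|J_jF-\sh_{z_j}(\chi F)|\le\eta_n\|F\|\,\sh_{z_j}q$, where $\eta_n\to0$ for fixed $\ell$. Since $\chi-\chi_0=O(\ell^{-r})q$ for every $r$ and $\sup|F|=O(\|F\|)$, we obtain \eqref{J}.

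To achieve positivity, fix a Schwartz function $g_0\ge0$ with spectrum in a small ball and $g_0(y)\ge1$ for $|y|\le\sqrt d$. Let $S'\subset\Int\Omega$ be a compact neighbourhood of $\bigcup_bS_b$, and let $P_z$ approximate $\sh_zg_0$ as in (A2). Since $\sum_{z\in\Z^d}q(z-z_j)q(y-z)\le Cq(y-z_j)$, the function
\[
R_j=n^{-d-1}+\sum_{z\in\Z^d\cap nS'}q(z-z_j)P_z\ \in\cP_{n,\tau}
\]
lies on $n\Omega$ between two positive multiples of $\sh_{z_j}q$, uniformly in $j$ and in large $n$. For $F\ge0$ the norm $\|F\|$ is bounded by a multiple of $\int_Q\tr F$. Hence, for a suitable $C'$ independent of $n$, adding $C'\eta_n(\int_Q\tr F)R_jI$ to $J_jF$ makes $J_j$ positive and preserves \eqref{J}.

Let $J^0F=\sum_j\sh_{z_j}(\chi_0F_j)$. By \eqref{J} and the Cauchy--Schwarz inequality, $\|J-J^0\|\le C\theta$. Moreover,
\[
\sum_j\int_Q\chi^2|F_j|^2\le\|J^0F\|^2\le\|F\|^2,
\]
and the squared moduli of an orthonormal basis of $W_j$ sum to a constant function. This proves the claims about $J^*J$. In particular $J$ is injective. The bound on the codimension follows from (A1), because $nS_b$ contains $(1-o(1))|S_b|n^d\ell^{-d}$ cells and $\dim\cT_\ell(\tau B_b')\sim\tau^d\varkappa(B_b')\ell^d$.
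\end{proof}

For the rest of this section let $\tau=1$ and $\mathbb V=\Sp$. We abbreviate $\cC_\ell(B'_{b(j)})$, $Z_\ell(B'_{b(j)})$, $\Pi_\ell(B'_{b(j)})$ by $\cC_j$, $Z_j$, $\Pi_j$, put $N_j=\dim W_j$, and write $\KL$ for relative entropy.

\begin{thm}[Entropy comparison]\label{compare}
Let $X\sim\Pi$ and $Y=J^*X$. Then
\[
\Big|\log Z-\sum_j\log Z_j\Big|+\KL\Big(Y\,\Big|\,\bigotimes_j\Pi_j\Big)\le(\omega(\eps)+o(1))\,n^d .
\]
\end{thm}

\begin{proof}
Let $E=\ker J^*$ and $k=\dim E\le C\eps n^d$, and let $P_E$ be the orthogonal projection onto $E$. By Lemma~\ref{embed}, $\log\det J^*J=o(n^d)$.

The norm $\|\cdot\|_*$ on $E$ with unit ball $\cB_E^\circ$ satisfies $\|P_EX\|_*\le\langle X,I\rangle$. Comparing with the density proportional to $e^{-\eps\|\cdot\|_*}$ and using Lemma~\ref{small}(b), we find
\[
h(P_EX)\le\eps N+\log(\eps^{-k}k!\vol\cB_E^\circ)\le\omega(\eps)n^d .
\]
Subadditivity of entropy and \eqref{entropy} now give $h(Y)\ge N+\log Z-(\omega(\eps)+o(1))n^d$. The maps $J_j$ are positive, so $Y_j\in\cC_j$. By \eqref{J} we have $\sum_jJ_jI\le(1+o(1))I$, so $\E\sum_j\langle Y_j,I\rangle\le(1+o(1))N$. Consequently,
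\begin{align*}
0\le\KL\Big(Y\,\Big|\,\bigotimes_j\Pi_j\Big)&=-h(Y)+\E\sum_j\langle Y_j,I\rangle+\sum_j\log Z_j\\
&\le\sum_j\log Z_j-\log Z+(\omega(\eps)+o(1))n^d .
\end{align*}
It remains to prove that
\begin{equation}\label{lower}
\log Z\ge\sum_j\log Z_j-(\omega(\eps)+o(1))n^d .
\end{equation}

Let $\Delta_j=\{[\chi\mu]\mid\mu\text{ on }Q,\ \mu(I)\le N_j\}\subset W_j$. Theorem~\ref{weights}(b) and Stirling's formula yield
\[
\log\vol\Delta_j\ge\log Z_j+N_j-o(\ell^d).
\]
The measures $c(I+G)\chi^{-1}dy$ with $G\in W_j$ and $\sup|G|\le1$ show that $\Delta_j$ contains a ball, with centre $m_j$ say, whose radius does not depend on $\ell$.

Let $\mathcal A\subset\cC$ be the compact convex set of all $[\sum_j\mu_j]$, where $\mu_j$ lives on the cell $z_j+Q$ and $\mu_j(I)\le N_j$. Denote support functions by $\mathfrak h$. By \eqref{J}, for $F=(F_j)_j$,
\begin{align*}
\mathfrak h_{J^*\mathcal A}(F)&\ge\sum_j\mathfrak h_{\Delta_j}(F_j)-O(\theta\ell^d)\sum_j\|F_j\|\\
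&\ge\sum_j\big\{(1-\theta')\mathfrak h_{\Delta_j}(F_j)+\theta'\langle m_j,F_j\rangle\big\}
\end{align*}
with some $\theta'=o(1)$. Hence $J^*\mathcal A$ contains a translate of $(1-\theta')\prod_j\Delta_j$.

For $G\in\cB_E$ the function $I+G$ is a nonnegative definite density. The set $\mathcal A+\eps(I+\cB_E)$ therefore lies in $\cC$, and the mass on it is at most $\sum_jN_j+C\eps n^d$. By Fubini's theorem its volume is at least
\[
(\det J^*J)^{-1/2}\vol(J^*\mathcal A)\,\eps^k\vol\cB_E .
\]
Integrating $e^{-\langle X,I\rangle}$ over this set and applying Lemma~\ref{small}(b) proves \eqref{lower}.
\end{proof}

A relative entropy which is small compared with the dimension does not by itself determine local statistics. The cells grow with $\ell$, so several different phases could have the same entropy. The following general theorem excludes this. It is proved in Appendix~\ref{appA}.

\begin{thm}\label{couple}
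For all $A\ge1$ and $\delta\in(0,1)$ there are $\eta>0$ and $m_0$ with the following property. Let $m\ge m_0$ and let $\xi,\xi'$ be log-concave random vectors in $[0,\infty)^m$ such that
\begin{itemize}
\item[{\bf(C1)}] $\xi_i=\sum_{a=1}^{m'}c_{ia}w_a$ with $m'\le Am$, where the $w_a$ are i.i.d.\ standard exponential and independent of the random numbers $c_{ia}\ge0$, and $\sum_ic_{ia}^{1/2}\le A$ for all $a$;
\item[{\bf(C2)}] $\E\sum_i\xi_i'\le Am$;
\item[{\bf(C3)}] $\KL(\xi'\,|\,\xi)\le\eta m$.
\end{itemize}
Then $\xi$ and $\xi'$ can be coupled such that $\E\sum_i\min(1,|\xi_i-\xi_i'|)\le\delta m$.
\end{thm}

\begin{thm}[Local limit]\label{local}
For every symmetric body $B$ there is a stationary random matrix measure $\Xi_B$ on $\R^d$ such that the following holds in both models. Let $S\subset\Int\Omega$ be a closed cube, let $F=(F^1,\dots,F^r)$ be $\Sp$-valued Schwartz functions with spectrum in $\Int B_x$ for all $x\in S$, and let $\phi:\R^r\to\R$ be bounded and Lipschitz. If $\mu$ is any random matrix measure with $[\mu]\sim\Pi$, then
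\[
\int_S\phi\big(\mu(\sh_{nx}F)\big)\,dx\longrightarrow\int_S\E\,\phi\big(\Xi_{B_x}(F)\big)\,dx\qquad\text{in probability.}
\]
In particular, the law of $\Xi_B$ on Schwartz functions with spectrum in $\Int B$ is uniquely determined.
\end{thm}

\begin{proof}
Call the left hand side $\mathcal I_n$. With $g_0$ as in the proof of Lemma~\ref{embed}, the function $f=\sum_{k\in\Z^d}\big(\sup_{|y-k|\le\sqrt d}|F(y)|\big)\sh_kg_0$ is a Schwartz majorant of $|F|$ with small spectrum. Writing $F^s=(F^s+fI)-fI$, we may assume that all $F^s\ge0$.

Let $\eps$ be so small that the spectrum of $F$ lies in $(1-2\eps)B_x$ for $x\in S$. Fix $\zeta\in[0,1]^d$. Consider the $m$ triples $i=(j,z,s)$ for which the $j$-th cell lies in $nS$, $z\in\zeta+(\Z^d\cap[\sqrt\ell,\ell-\sqrt\ell]^d)$ and $1\le s\le r$. For small $\eps$ we have $cn^d\le m\le Cn^d$. Let $G_i\in W_j$ be the $\ell\Z^d$-periodization of $\sh_zF^s$, and define
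\[
\xi_i=\langle Y^0_j,G_i\rangle,\qquad \xi_i'=\langle Y_j,G_i\rangle=\mu(J_jG_i),
\]
where $Y^0\sim\bigotimes_j\Pi_j$ and $Y=J^*[\mu]$. Both vectors are log-concave and nonnegative.

Since $\sup_y\sum_{k\in\Z^d}|F(y-k)|^{1/2}<\infty$, Theorem~\ref{weights}(a) gives (C1). The $G_i$ belonging to one cell sum to at most $CI$, which gives (C2). In both cases $A$ does not depend on $\eps$, $\ell$ or $n$. Theorem~\ref{compare} and the data processing inequality give (C3) for any prescribed $\eta$, once $\eps$ is small. Hence Theorem~\ref{couple} applies with a value of $\delta$ that tends to zero with $\eps$.

By \eqref{J} and the rapid decay of $F$ and $g$,
\[
\sum_{i=(j,z,s)}\big|\xi_i'-\mu(\sh_{z_j+z}F^s)\big|\le o(1)\,\mu(I).
\]
The shifts $z_j+z$, as $\zeta$ varies, cover $nS$ up to a fraction $C\eps+o(1)$. The cells of $Y^0$ are independent, and each is stationary on its torus. The weak law of large numbers and an integration over $\zeta$ therefore give
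\begin{equation}\label{locapprox}
\E\Big|\mathcal I_n-\sum_b|S\cap S_b|\,\Phi_\ell(B_b')\Big|\le\delta(\eps)+o(1),\qquad\lim_{\eps\to0}\delta(\eps)=0,
\end{equation}
for every $\eps$-partition. Here $\Phi_\ell(B)=\E\,\phi(\mu_{\ell,B}(F))$, and $\mu_{\ell,B}$ is the periodic extension to $\R^d$ of the stationary measure which Theorem~\ref{weights}(a) provides for $\Pi_\ell(B)$.

Apply \eqref{locapprox} first to model (T) on the unit cube, with all $B_b'$ equal to one body $B'$. By stationarity, $\E\mathcal I_n-|S|\Phi_n(B)\to0$. Thus the oscillation of $\Phi_n(B)$ as $n\to\infty$ is at most $2\delta(\eps)/|S|$ for every $\eps$, and $\Phi(B)=\lim_n\Phi_n(B)$ exists. A second use of \eqref{locapprox} shows that $\Phi(B')\to\Phi(B)$ if $(1-\eps)B\subset B'\subset\Int B$ and $\eps\to0$. In the general model we now let $\ell\to\infty$ and $\eps\to0$ in \eqref{locapprox}. Dominated convergence gives $\mathcal I_n\to\int_S\Phi(B_x)\,dx$.

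Finally, the stationary measures $\mu_{\ell,B}$ have bounded intensities. A subsequence therefore converges in distribution in the vague topology, and then also on Schwartz functions. Its limit $\Xi_B$ satisfies $\Phi(B)=\E\,\phi(\Xi_B(F))$ for all admissible $F$ and $\phi$.
\end{proof}

\begin{rem}
By Lemma~\ref{wishart}, Theorem~\ref{local} also holds for any representing measure $\mu$ of a uniform point of $\cM_n^p(K)$, if $\mu(\sh_{nx}F)$ is replaced by $e_1D_n\int_K\tr\big(F(n(y-x))\,d\mu(y)\big)$. For $K=[0,1]$, $p=1$ and odd $n$ one may take the Gaussian quadrature rule, whose nodes form a Jacobi ensemble with $\beta=4$ [see \cite{BD}]. In this sense $\Xi_B$ is a multidimensional counterpart of the $\mathrm{Sine}_4$ process with its quadrature weights.
\end{rem}

\section{Random Hankel determinant processes}\label{sec5}

We first show that the spectrum of a Hankel matrix is a local statistic. Keep the notation of Section~\ref{sec4}, now with general $\tau$. Let $T^b_z(\mu)$ be the operator on $\cT_\ell(\tau B_b')\otimes\R^p$ with quadratic form $f\mapsto\mu(\sh_z(\chi^2ff^t))$.

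\begin{lemma}\label{blocks}
Let $\varphi\in C^1_c(\R)$ and $A>0$. Uniformly over all $\mu$ with $\mu(I)\le An^d$,
\[
\Big|\frac{\tr\varphi(T_\tau(\mu))}{n^d}-\sum_b\int_{S_b}\frac{\tr\varphi(T^b_{nx}(\mu))}{\ell^d}\,dx\Big|\le C_\varphi\,\eps\int_\Omega\varkappa(B_x)\,dx+o(1),
\]
where $C_\varphi$ depends only on $\varphi$, $d$ and $p$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{embed} with $\mathbb V=\R^p$. By interlacing, compressing $T=T_\tau(\mu)$ to the range of $J$ changes $\tr\varphi(T)$ by at most $C_\varphi$ times the codimension. Up to a perturbation of rank $o(n^d)$, the operator $(J^*J)^{1/2}$ is within $o(1)$ of the identity in norm. Replacing the compression by $J^*TJ$ therefore costs $o(n^d)$.

Let $\psi(y)$ be the vector of the values at $y$ of the images under $J$ of an orthonormal basis of $\bigoplus_j\cT_\ell(\tau B'_{b(j)})$, and define $\psi^0(y)$ in the same way with $J^0$. Then $J^*TJ=\int\psi\psi^t\otimes d\mu$. We have $|\psi^0|=O(1)$, and $|\psi-\psi^0|\le C\theta$ by \eqref{J}. The operator $\int\psi^0(\psi^0)^t\otimes d\mu$ is block diagonal, and its blocks are the $T_{z_j}^{b(j)}(\mu)$ with $\chi_0$ in place of $\chi$. It follows that $J^*TJ-\bigoplus_jT^{b(j)}_{z_j}(\mu)$ has trace norm $o(1)\mu(I)$. The map $T\mapsto\tr\varphi(T)$ is Lipschitz in the trace norm. All estimates are uniform in the translate of the lattice, and averaging over this translate proves the lemma.
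\end{proof}

Let $M$ be uniformly distributed on $\cM_n^p(K)$. Choose a basis of polynomials which is orthonormal in $L^2(K)$ and ordered by degree. Let $A_k$ and $A_k^0$ be the matrices $\uH_{2k}(M)$ and $\uH_{2k}^0$ written in this basis, so that $H_n(t)=\log\det A_k-\log\det A_k^0$ for $k=\lfloor nt/2\rfloor$.

\begin{thm}[Spectral distribution]\label{esd}
For every symmetric body $B$ and $t\in(0,1]$ there is a probability measure $\nu_{B,t}$ on $(0,\infty)$, unchanged under invertible linear transformations of $B$, with the following property. For every finite union $K$ of convex bodies, the empirical spectral distribution of $A_{\lfloor nt/2\rfloor}$ converges weakly in probability to the law of $\rho(x)\lambda$, where $x$ has density $\rho$ and, given $x$, $\lambda\sim\nu_{B_x,t}$.
\end{thm}

\begin{proof}
Let $\tau=t/2$, $[\mu]\sim\Pi$ and $T=T_\tau(\mu)$. Lemma~\ref{small}(a) and Theorem~\ref{negative} give
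\begin{equation}\label{ui}
\tr(\log T)^2=O_{\pr}(n^d).
\end{equation}
The functions $\chi^2ff^t$ have spectrum in $\Int B_x$ for $x\in S_b$. By Theorem~\ref{local}, the $b$-th integral in Lemma~\ref{blocks} converges in probability, as $n\to\infty$, to $\int_{S_b}\Psi_\ell(B_x,B_b')\,dx$, where
\[
\Psi_\ell(B,B_b')=\ell^{-d}\,\E\tr\varphi(T_0^b(\Xi_B)).
\]
Consider model (T) with all $B_b'=B'$. Since $\eps$ is arbitrary, $n^{-d}\tr\varphi(T)$ converges in probability to a constant $|\Omega|\Psi(B)$, and
\[
\limsup_{\ell\to\infty}|\Psi_\ell(B,B')-\Psi(B)|\le C_\varphi\,\eps\,\varkappa(B).
\]
In particular $\Psi(B)$ does not depend on $\Omega$. Using this inequality with $B=B_x$ and $B'=B_b'$, we conclude that $n^{-d}\tr\varphi(T)\to\int_K\Psi(B_x)\,dx$ in model (P).

By \eqref{ui} no mass escapes to $0$ or $\infty$. Hence there is a probability measure $\nu_{B,t}$ on $(0,\infty)$ such that, for all $\varphi$,
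\[
\Psi(B)=p\,\tau^d\varkappa(B)\int\varphi\big(e_1\varkappa(B)\lambda\big)\,d\nu_{B,t}(\lambda).
\]
In model (T), symmetry shows that $\E T$ is $c_n$ times the identity, where $c_n=N/(p|n\Omega|)\to e_1\varkappa(B)$. Thus $\nu_{B,t}$ is the limiting spectral distribution of $T/c_n$. An invertible linear map $\Lambda$ carries the model $(\Omega,\Lambda^tB)$ to the model $(\Lambda\Omega,B)$ and preserves the spectrum of $T/c_n$. This proves the invariance.

With $\tilde\mu$ and $G$ from Lemma~\ref{wishart}, $T_\tau(\tilde\mu)$ has the matrix $n^{-d}(I_{D_k}\otimes G^{1/2})A_k(I_{D_k}\otimes G^{1/2})$, where $k=\lfloor\tau n\rfloor$. Since $n^{-d}G\to(e_1/d!)I$ and $\rho(x)=d!\,\varkappa(B_x)$, the assertion follows.
\end{proof}

\begin{thm}[Law of large numbers]\label{lln}
The function $L_p(B,t)=\int\log\lambda\,d\nu_{B,t}(\lambda)$ satisfies
\begin{equation}\label{Lbounds}
-\log\big(\pi e_1(2/t)^d\big)\le L_p(B,t)<0,\qquad 0<t\le1 .
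\end{equation}
For every finite union $K\subset\R^d$ of convex bodies, the process \eqref{proc} satisfies
\[
\sup_{t\in[0,1]}\Big|\frac{H_n(t)}{pD_{\lfloor n/2\rfloor}}-t^d\int_KL_p(B_x,t)\,\rho(x)\,dx\Big|\longrightarrow0\qquad\text{in probability,}
\]
where the limit function is zero at $t=0$.
\end{thm}

\begin{proof}
Let $k=\lfloor\tau n\rfloor$. For $\tau=t/2$, Theorem~\ref{esd} and \eqref{ui} give
\[
\frac{\log\det A_k}{pD_k}\longrightarrow\int_K\big(\log\rho(x)+L_p(B_x,t)\big)\rho(x)\,dx .
\]
The matrix $A_k^0$ represents $T_\tau(\mu^0)$ for $\mu^0=\rho(y/n)I\,dy$. As $n\to\infty$, the operator $T^b_{nx}(\mu^0)$ tends to $\rho(x)$ times the operator with quadratic form $\int\chi^2|f|^2$. The eigenvalues of the latter lie in $[0,1]$ and have mean $1-o(1)$. By Lemma~\ref{blocks}, the spectral distribution of $A^0_k$ tends to the law of $\rho(x)$. The bound \eqref{ui} holds for $A_k^0$ by Lemma~\ref{small}(a) and $\rho\ge c$. Hence, for every $\tau\in(0,1]$,
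\begin{equation}\label{szego}
\frac{\log\det A^0_k}{pD_k}\longrightarrow\int_K\rho\log\rho .
\end{equation}
This proves the convergence for fixed $t>0$.

Let $k<k'\le n/2$ and $j=p(D_{k'}-D_k)$. By interlacing, $\log\det A_{k'}-\log\det A_k$ lies between the sum of the $j$ smallest and the sum of the $j$ largest eigenvalues of $\log A_{\lfloor n/2\rfloor}$. By \eqref{ui} it is $\sqrt j\,O_\pr(n^{d/2})$, uniformly in $k,k'$. The same is true for $A_k^0$. The normalized process is thus asymptotically equicontinuous, and $H_n(0)=0$. Hence the convergence is uniform.

For \eqref{Lbounds} we use model (T) on the unit cube. Theorem~\ref{negative} gives $\int\lambda^{-1/2}d\nu_{B,t}\le(\pi e_1\tau^{-d})^{1/2}$, and Jensen's inequality yields the lower bound. For the upper bound let $f=k_{0,u}/\|k_{0,u}\|$ and $\xi=\langle Tf,f\rangle/c_n$, so that $\E\xi=1$. The trace formula in the proof of Theorem~\ref{negative}, Jensen's inequality and symmetry give
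\[
\E\,\frac{\log\det(T/c_n)}{p\dim\cP_{n,\tau}}\le\E\log\xi .
\]
The negative part of the variable on the left is uniformly integrable by Theorem~\ref{negative}. Therefore $L_p(B,t)\le\liminf_n\E\log\xi$. Conditioning on the points in Theorem~\ref{weights}(a), we obtain
\[
\operatorname{Var}\xi\ge c_n^{-2}\,\E\sum_a(u_a^tf(y_a))^4\ge c\int_{n\Omega}|f|^4\ge c|f(0)|^4\ge c .
\]
Here we used that $|f|^2\in\cP_n$ and $|f(0)|^2=n^{-d}\dim\cP_{n,\tau}$. Since $\xi$ is log-concave, its centered $L^1$ and $L^2$ norms are comparable, so $\E|\xi-1|\ge c$. Finally $\lambda-1-\log\lambda\ge|\lambda-1|-\log(1+|\lambda-1|)$, and Jensen's inequality gives $-\E\log\xi\ge c-\log(1+c)>0$.
\end{proof}

\begin{cor}
In every dimension and for every $p$, the limit in Theorem~\ref{lln} is the same for the ball and for the simplex. For $d=p=1$ it equals \eqref{onedim} for every finite union of nondegenerate compact intervals.
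\end{cor}

\begin{proof}
All ellipsoids are linearly equivalent, and so are all symmetric intervals. Use Remark~\ref{examples} for the first claim and the result of \cite{DT} on $[0,1]$ for the second.
\end{proof}

\section{The volume of the moment space}\label{sec6}

\begin{thm}\label{volume}
There is a bounded function $s_p$ on the symmetric bodies in $\R^d$, invariant under invertible linear transformations, such that for every finite union $K$ of convex bodies, with $N=pe_1D_n$,
\[
\log\vol\cM_n^p(K)=\frac{e_1}2\log\det\uH_{2n}^0-\frac N2\log D_n+N\int_Ks_p(B_x)\,\rho(x)\,dx+o(N).
\]
\end{thm}

\begin{proof}
We have $I+\cB_V\subset\cC$ and $Z=N!\vol\{[\mu]\mid\mu(I)\le1\}\le N!\vol\cB_V^\circ$. Lemma~\ref{small}(b) therefore gives $|\log Z|\le Cn^d$. Put $\mathfrak z_\ell(B)=\ell^{-d}\log Z_\ell(B)$. By Theorem~\ref{compare},
\begin{equation}\label{zapprox}
\Big|n^{-d}\log Z-\sum_b|S_b|\,\mathfrak z_\ell(B_b')\Big|\le\omega(\eps)+o(1).
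\end{equation}
As in the proof of Theorem~\ref{local}, model (T) on the unit cube shows that $\mathfrak z(B)=\lim_\ell\mathfrak z_\ell(B)$ exists, and that $\mathfrak z(B')\to\mathfrak z(B)$ if $(1-\eps)B\subset B'\subset\Int B$ and $\eps\to0$. It follows that $n^{-d}\log Z\to|\Omega|\mathfrak z(B)$ for every parallelepiped $\Omega$.

Passing from the model $(\Omega,\Lambda^tB)$ to $(\Lambda\Omega,B)$ multiplies $Z$ by $|\det\Lambda|^{-N/2}$. Hence
\[
s_p(B)=\frac{\mathfrak z(B)}{pe_1\varkappa(B)}-\frac12\log\varkappa(B)+1-\log e_1
\]
is linearly invariant. It is bounded, because by John's theorem we may place $B$ between the balls of radii $1$ and $\sqrt d$, and then the constant in $|\log Z|\le Cn^d$ depends only on $d$ and $p$.

By (A1), $\rho\log\rho$ is integrable. Dominated convergence in \eqref{zapprox} thus gives $n^{-d}\log Z\to\int_K\mathfrak z(B_x)\,dx$ in model (P). Insert this into \eqref{volZ}, and use \eqref{szego} with $\tau=1$ together with $\det A_n^0=\det\uH_{2n}^0/\det\uH^{\rm Leb}_{2n}$.
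\end{proof}

\begin{rem}
For $d=p=1$, the formula $\vol\cM_n^1([0,1])=\prod_{k=1}^n\Gamma(k)^2/\Gamma(2k)$ of \cite{KS} gives $s_1=\frac12\log(2\pi e)$. For $d\ge2$ we have no closed form for $s_p$ or $L_p$. Our arguments keep $p$ fixed, and they do not give the central limit theorem or the large deviation principle that are known on $[0,1]$. These questions are left open here.
\end{rem}

\appendix
\section{Technical Details}

\subsection{Proof of Theorem \ref{couple}}\label{appA}

Consider all distributions with small entropy relative to a log-concave law. We show that their Wasserstein diameter is essentially the diameter of their barycenters. Two such distributions with extremal barycenters are then nearly translates of each other. This is impossible unless the translation is small, because by (C1) many coordinates are close to zero and none can be negative.

The first step uses the stochastic localization of \cite{Eldan} and a coupling like the parallel coupling of \cite{KLe}. Optimal transport was used by \cite{EHL} to prove a related uniqueness theorem for the one-dimensional log-gas.

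\medskip
\noindent{\bf Reduction.} By (C1), $\E\sum_i\xi_i\le A^3m$. In both vectors, set to zero the at most $\delta m/4$ coordinates with $\E(\xi_i+\xi_i')>4(A^3+A)/\delta$. This preserves all assumptions. By Borell's moment comparison for log-concave variables, all fourth moments are now bounded in terms of $A$ and $\delta$. Hence there is $R=R(A,\delta)\ge1$ such that the convex set $\{x\mid\sum_ix_i^4\le R^4m\}$ has probability at least $1-\delta/8$ for both vectors.

Let $\nu$ and $\nu'$ be the laws of $\xi$ and $\xi'$ conditioned on this set. Then $\nu$ is log-concave, it is supported in the ball of radius $R\sqrt m$, and $\KL(\nu'|\nu)\le2\eta m$. It suffices to show that the quadratic Wasserstein distance satisfies $W_2(\nu,\nu')\le\delta\sqrt m/2$.

Let $\mathcal N(s)=\{\sigma\mid\KL(\sigma|\nu)\le sm\}$, a weakly compact set. Let $\Delta(s)\sqrt m$ be the diameter of the set of barycenters of its elements. The function $\Delta$ is nondecreasing and bounded by $2R$.

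\medskip
\noindent{\bf Step 1.} \emph{For $0<s<1$ and $\sigma^1,\sigma^2\in\mathcal N(s^4)$ we have, with $C=C(R)$,}
\begin{equation}\label{step1}
W_2(\sigma^1,\sigma^2)\le\big(\Delta(s)+C\sqrt s\big)\sqrt m .
\end{equation}

Let $U^i\sim\sigma^i$ and $\theta_t^i=tU^i+\beta_t^i$, where $\beta^i$ is a Brownian motion in $\R^m$ independent of $U^i$. Let $\sigma_t^i$ be the conditional law of $U^i$ given the path of $\theta^i$ up to time $t$. It depends only on $\theta_t^i$. Let $a_t^i$ be its barycenter. The innovation process $\theta_t^i-\int_0^ta_r^i\,dr$ is a Brownian motion [see \cite{LSh}, Chapter 7]. We couple the two constructions such that these Brownian motions coincide.

Put $u=s^2$. The mutual information of $U^i$ and $\theta_t^i$ is at most $tR^2m/2$. For $t\le u$ this gives $\E\KL(\sigma_t^i|\nu)\le s^4m+uR^2m/2$, and so $\pr(\sigma_t^i\notin\mathcal N(s))\le Cs$. Consequently,
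\begin{equation}\label{theta}
\|\theta_u^1-\theta_u^2\|_{L^2}\le\int_0^u\|a_t^1-a_t^2\|_{L^2}\,dt\le u\big(\Delta(s)+C\sqrt s\big)\sqrt m .
\end{equation}

Let $\nu_\theta$ be the probability measure proportional to $e^{\langle\theta,x\rangle-u|x|^2/2}\,d\nu(x)$. It is $u$-strongly log-concave. It therefore satisfies Talagrand's inequality $W_2(\sigma,\nu_\theta)^2\le\frac2u\KL(\sigma|\nu_\theta)$ for all $\sigma$ [see \cite{OV}]. Adding this inequality for the pairs $(\nu_\theta,\nu_{\theta'})$ and $(\nu_{\theta'},\nu_\theta)$ gives
\[
u\,W_2(\nu_\theta,\nu_{\theta'})^2\le\int\langle\theta-\theta',x\rangle\,d(\nu_\theta-\nu_{\theta'})(x)\le|\theta-\theta'|\,W_2(\nu_\theta,\nu_{\theta'}).
\]
Thus $W_2(\nu_\theta,\nu_{\theta'})\le|\theta-\theta'|/u$.

The measure $\nu_\theta$ is the conditional law at time $u$ for the prior $\nu$. The chain rule therefore gives $\E\KL(\sigma_u^i|\nu_{\theta_u^i})\le\KL(\sigma^i|\nu)$, and hence $\E W_2(\sigma_u^i,\nu_{\theta_u^i})^2\le2s^2m$. By convexity, $W_2(\sigma^1,\sigma^2)^2\le\E W_2(\sigma_u^1,\sigma_u^2)^2$. The triangle inequality and \eqref{theta} now prove \eqref{step1}.

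\medskip
\noindent{\bf Step 2.} \emph{For every $\alpha\in(0,1)$ there is $\gamma\in(0,1)$ such that the following holds for large $m$. If $U^1,U^2$ have laws in $\mathcal N(\gamma)$ and $\E|U^2-U^1-v|^2\le\gamma m$ for a fixed vector $v$, then at most $2\alpha m$ coordinates satisfy $|v_i|>\alpha$.}

By symmetry it suffices to exclude that $\mathcal J=\{i\mid v_i<-\alpha\}$ has more than $\alpha m$ elements. Suppose that it has. Put $f(x)=\sum_{i\in\mathcal J}e^{-\lambda x_i}$ and $\beta=\frac\alpha8\exp(-A^2\sqrt\lambda/\alpha)$, and fix $\lambda$ so large that $e^{-\lambda\alpha/2}\le\beta$. Since $\log(1+y)\le\sqrt y$, condition (C1) and Jensen's inequality give
\[
\E\big[f(\xi)\mid(c_{ia})\big]=\sum_{i\in\mathcal J}\prod_a\frac1{1+\lambda c_{ia}}\ge\sum_{i\in\mathcal J}\exp\Big(-\sqrt\lambda\sum_ac_{ia}^{1/2}\Big)\ge8\beta m .
\]
The derivative of $f(\xi)$ with respect to $w_a$ is bounded by $\lambda A^2$ in modulus. If the $w_a$ are revealed one at a time, the martingale differences of $f(\xi)$ are thus bounded by $\lambda A^2(w_a+1)$. The exponential Chebyshev inequality yields $\pr(f(\xi)\le4\beta m)\le e^{-cm}$, where $c=c(A,\alpha)$. Hence $\nu(f\le4\beta m)\le2e^{-cm}$, and the entropy inequality gives
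\[
\pr\big(f(U^1)\le4\beta m\big)\le\frac{\gamma m+\log2}{cm-\log2}\le\frac12
\]
for small $\gamma$ and large $m$. Therefore $\E f(U^1)\ge2\beta m$.

On the other hand $U^2_i\ge0$. So $i\in\mathcal J$ and $U_i^1\le\alpha/2$ imply $U_i^2-U_i^1-v_i\ge\alpha/2$. It follows that $\E f(U^1)\le4\gamma m/\alpha^2+\beta m$. This is a contradiction if $\gamma<\beta\alpha^2/4$.

\medskip
\noindent{\bf Step 3.} Fix $\alpha$ and the corresponding $\gamma$. Let $k$ be a large integer, let $s_0\le\gamma$ be small, and put $s_{j+1}=s_j^4$. There is $j<k$ with $\Delta(s_j)\le\Delta(s_{j+1})+2R/k$. Choose two laws in $\mathcal N(s_{j+1})$ whose barycenters differ by a vector $v$ of length $\Delta(s_{j+1})\sqrt m$. By Step 1, an optimal coupling of them satisfies
\[
\frac1m\E|U^2-U^1-v|^2=\frac1m\big(\E|U^2-U^1|^2-|v|^2\big)\le\big(\Delta(s_j)+C\sqrt{s_0}\big)^2-\Delta(s_{j+1})^2\le\gamma ,
\]
if $k$ and $s_0$ are chosen suitably in terms of $\gamma$ and $R$. Since $\sum_iv_i^4\le16R^4m$, Step 2 and the Cauchy--Schwarz inequality give
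\[
\Delta(s_k)^2\le|v|^2/m\le\alpha^2+4R^2\sqrt{2\alpha}.
\]
Put $\eta=s_k^4/2$. Then $\nu,\nu'\in\mathcal N(s_k^4)$, and Step 1 gives $W_2(\nu,\nu')\le(\Delta(s_k)+C\sqrt{s_0})\sqrt m$. This is at most $\delta\sqrt m/2$ if $\alpha$ and $s_0$ are small enough. \qed

\subsection{Proof of Theorem \ref{poly}}\label{appB}

In model (T), (A1) follows by counting lattice points and (A2) by periodization. Property (A3) holds with $U=\cP_n$, because $\sup|P|^2\le\|P\|^2\dim\cP_n/|n\Omega|$. Property (A4) holds for a sufficiently fine grid by Bernstein's inequality.

Now consider model (P). For a convex body, (A4) is Theorem 1.1 of \cite{DP}, and for $K$ we take the union of the meshes. Below we work on $K$ rather than $nK$. We write $\|\cdot\|_K$ for the supremum norm, $\mathsf T_k$ for the Chebyshev polynomials, and $L=\operatorname{diam}K$. Markov's inequality $\|\nabla P\|_K\le Cn^2\|P\|_K$ for polynomials of degree at most $n$ [see \cite{Wil}] implies
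\begin{equation}\label{nik}
\|P\|_K\le Cn^d\|P\|_{L^2(K)} .
\end{equation}
If $K$ contains a cube with centre $x$ and side $r$, an expansion in Legendre polynomials on this cube gives
\begin{equation}\label{leg}
|P(x)|\le C(n/r)^{d/2}\|P\|_{L^2(K)} .
\end{equation}

\medskip
\noindent{\bf Proof of (A3).} We need $\|P\|_K\le C\delta^{-C}n^{d/2}\|P\|_{L^2(K)}$ on $U$. By intersecting subspaces we may assume that $K$ is convex, with $0\in\Int K$, and that $\delta\le1/2$. By \eqref{nik} we may also assume $k=\lfloor\delta n/2\rfloor\ge1$. Put $\eta=\delta^4$, $K'=(1-\eta)K$ and $K''=(1-2\eta)K$. On $K'$ the required bound holds for all $P$ by \eqref{leg}.

For a unit vector $e$, let $l_e$ be the increasing affine function of $\langle x,e\rangle$ which maps $K''$ onto $[-1,1]$. Let $G$ be the average of $\mathsf T_k(l_e)^2$ over $e$. It has degree at most $2k$, and $0\le G\le1$ on $K''$. A point $x\in K\setminus K'$ has distance at least $c\eta$ from $K''$. Hence $l_e(x)\ge1+c\eta$ for a set of directions of measure at least $c\eta^d$, and
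\[
G(x)\ge c\eta^de^{2a},\qquad a=ck\sqrt\eta\ge c\delta^3n .
\]
By homogeneity of the monomials, the Gram determinant of $\cP_n$ on $K''$ is at least $e^{-C\eta nD_n}$ times that on $K$. All eigenvalues of the first Gram matrix relative to the second are at most one. So $\|P\|_{L^2(K)}\le e^a\|P\|_{L^2(K'')}$ on a subspace $U_1$ of codimension at most $C\eta nD_n/a\le C\delta n^d$.

Let $U=\{P\mid\deg P\le n-2k,\ GP\in U_1\}$, which has codimension at most $C\delta n^d$. For $P\in U$ and $x\in K\setminus K'$, inequality \eqref{nik} applied to $GP$ gives
\[
|P(x)|\le C\eta^{-d}n^de^{-a}\|P\|_{L^2(K)}\le C\delta^{-7d}\|P\|_{L^2(K)} .
\]

\medskip
\noindent{\bf Proof of (A2).} By compactness it suffices to consider $z=nx_n$ with $x_n\to x\in S$. Let $\|P\|_K\le1$, $\deg P\le m$ and $\xi=\nabla P(x)/m\ne0$, so that $|P(x)|<1$. For $s\ge0$ put $\vartheta_n=\arccos P(x_n)$, $k=\lfloor sn\sin\vartheta_n/m\rfloor$ and
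\[
E_n=e^{ik\vartheta_n}\,\frac{e^{i\vartheta_n}\mathsf T_k(P)-\mathsf T_{k+1}(P)}{i\sin\vartheta_n}.
\]
This polynomial has degree at most $sn+m$. It is bounded on $K$, uniformly in $s$ and in large $n$. The identity $e^{i\vartheta}\cos k\vartheta-\cos(k+1)\vartheta=ie^{-ik\vartheta}\sin\vartheta$ shows that $E_n(x_n+u/n)\to e^{is\langle\xi,u\rangle}$ locally uniformly in $u$.

For some $\tau'<\tau$, the spectrum of $f$ lies in $\tau'$ times the convex hull of finitely many such vectors $\xi$. We multiply the corresponding polynomials $E_n$, integrate against $\hat f$ and take the real part. This gives uniformly bounded polynomials $G_n$ of degree at most $\tau'n+O(1)$ with $G_n(x_n+u/n)\to f(u)$ locally uniformly.

For odd $k'\sim\gamma n$ let
\[
R_n(y)=\Big(\frac{\sin(k'\arcsin r)}{k'r}\Big)^{d+2},\qquad r=\frac{|y-x_n|}L .
\]
This is a polynomial of degree less than $(d+2)k'$ with $|R_n|\le\min(1,(k'r)^{-d-2})$ on $K$. Moreover, $R_n(x_n+u/n)$ converges locally uniformly to $R^\gamma(u)=(\sin(\gamma|u|/L)/(\gamma|u|/L))^{d+2}$. For small $\gamma$ the product $G_nR_n$ has degree at most $\tau n$. In the weighted norm of (A2), its distance from $fR^\gamma$ tends to zero as $n\to\infty$. The distance of $fR^\gamma$ from $f$ tends to zero as $\gamma\to0$.

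\medskip
\noindent{\bf Proof of (A1).} The set $B_x$ is symmetric. It is bounded by Bernstein's inequality on segments, and linear polynomials show that it contains a fixed ball.

For continuity, let $x,x'$ be close points of a compact subset of $\Int K$, and let $\|P\|_K\le1$ with $\deg P\le m$. By the extremal growth of Chebyshev polynomials, $|P|\le e^{Cm\sqrt s}$ within distance $s$ of $K$. With $k=\lceil Cm|x-x'|^{1/2}\rceil$, the polynomial
\[
y\mapsto P(y+x'-x)\,(1-|y-x|^2/L^2)^k
\]
is therefore bounded by one on $K$, and its gradient at $x$ is $\nabla P(x')$. We may take $m$ arbitrarily large. Indeed, if $P(x')=\cos\vartheta\in(-1,1)$, then passing to $\mathsf T_j(P)$ multiplies the normalized gradient by $\sin j\vartheta/\sin\vartheta$, which tends to one along a sequence $j\to\infty$. Hence $B_{x'}\subset(1+C|x-x'|^{1/2})B_x$.

It remains to study
\[
\mathcal K_n(x)=\sup\big\{P(x)^2\ \big|\ \deg P\le n,\ n^d\|P\|_{L^2(K)}^2\le1\big\},
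\]
whose integral over $K$ is $D_n/n^d$. We claim that $\mathcal K_n(x)\to\varkappa(B_x)$ for $x\in\Int K$. The supremum of $f(0)^2/\|f\|_2^2$ over functions with spectrum in $B_x$ is $\varkappa(B_x)$, so the lower bound follows from (A2). For the upper bound we use a compactness argument in the spirit of \cite{Lub}.

Let $P_n$ be extremal. By \eqref{leg} and \eqref{nik}, $|P_n|\le C_0$ near $x$, and $\|P_n\|_K$ grows at most polynomially. Fix a direction $e$ and a number $h>\mathfrak h_{B_x}(e)$. For $x'$ near $x$, apply the definition of $B_{x'}$ to
\[
P_n(y)(1-|y-x'|^2/L^2)^{\lceil\sqrt n\rceil}.
\]
For large $n$ this gives $|\partial_eP_n|\le C_0hn$ on a smaller neighbourhood of $x$. By Markov's inequality the argument can be iterated, with arbitrary directions. A subsequence of $P_n(x+\cdot/n)$ therefore converges, locally with all derivatives, to a function $f$ with $\|f\|_2\le1$ and $\|\partial_e^jf\|_\infty\le C_0\,\mathfrak h_{B_x}(e)^j$ for all $e$ and $j$.

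Let $\hat\psi\in C_c^\infty$ be supported in $\{\xi\mid|\langle\xi,e\rangle|>h\}$. Then $\|\partial_e^{-j}\psi\|_1\le Cj^Ch^{-j}$, where $\partial_e^{-j}$ is defined as a Fourier multiplier. Integrating by parts $j$ times and letting $j\to\infty$ gives $\int f\psi=0$. Thus $f$ has spectrum in $B_x$, and $f(0)^2\le\varkappa(B_x)$. This proves the claim.

Finally, split an orthonormal basis along the subspace of (A3). This yields
\[
\int_K(\mathcal K_n-C\delta^{-C})_+\le C\delta\qquad\text{for all }\delta\in(0,1).
\]
Hence $\mathcal K_n$ is bounded in $L^{1+c}(K)$. Since $\partial K$ is a null set, $\varkappa(B_x)$ lies in $L^{1+c}(K)$ and has integral $\lim_nD_n/n^d=1/d!$. \qed

\end{document}
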